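# Sharp identifiability thresholds for divide and color models with any number of colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colour the blocks of a random partition of $[n]$ independently according to a law $p=(p_1,\dots,p_q)$. Steif and Tykesson determined, for $q=2$, when the law of the colouring determines the law of the partition. We solve this problem for every $q$ and every $p$: the colouring map is injective exactly when $n\le\min\{2q-1,N\}$, where $N\le\infty$ is the least common denominator of $p$. For exchangeable partitions, all $q$-colour laws together identify the partition law exactly when $n<q(q+1)$. For $q\ge9$, any single law with distinct subset sums has the same threshold, which is false for two colours. For two colours we also compute the rank of the joint colouring map for every set of biases.

## 1. Introduction

A *$q$-colour law* is a probability vector $p=(p_1,\dots,p_q)$ with $q\ge2$ and all $p_j>0$. Let $\Delta_q$ be the set of these laws. Given a law $\nu$ on partitions of $[n]$, sample a partition and colour its blocks independently according to $p$. The resulting element of $[q]^n$ has law $\Phi_p(\nu)$.

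For a family $\mathcal P$ of colour laws, let $\tau(\mathcal P)$ be the least $n$ for which
$$\nu\longmapsto(\Phi_p(\nu))_{p\in\mathcal P}$$
is not injective. Define $\tau_{\rm ex}(\mathcal P)$ in the same way, allowing only exchangeable $\nu$. Non-injectivity persists for all larger $n$ (Section 2). For a single law we write $\tau(p)$ and $\tau_{\rm ex}(p)$.

### Previous results

The main finite theorem of Steif and Tykesson [ST, Theorem 2.1] concerns two colours. It states that:

- $\tau(p)=\tau_{\rm ex}(p)=3$ for the fair coin;
- $\tau(p)=\tau_{\rm ex}(p)=4$ for a biased coin;
- $\tau(\Delta_2)=4$ and $\tau_{\rm ex}(\Delta_2)=6$.

Forsström and Steif [FS] sharpened the single-coin statements by computing the rank of the linear extension of $\Phi_p$. It is $2^{n-1}$ for the fair coin and $2^n-n$ otherwise. On exchangeable measures the ranks are $\lfloor n/2\rfloor+1$ and $n$. For exchangeable partitions of $\mathbb N$, an example of Holroyd [BMMU] shows that all two-colour laws together do not identify the partition law.

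The exchangeable problem amounts to finding the first relation among the weighted power sums $\sum_jp_jx_j^k$. When the weights take two values, with generic ratio and multiplicities $m_1,m_2$, Sergeev and Veselov [SV] described all relations. The first has degree $(m_1+1)(m_2+1)$. For general weights, [ER] and [SpT] study the Cohen–Macaulay property and generators of this algebra.

### New results

Let $N(p)$ be the least positive integer with $N(p)p\in\mathbb Z^q$, and put $N(p)=\infty$ if there is none.

**Theorem 1.** For every $q\ge2$ and every $p\in\Delta_q$,
$$\tau(p)=\min\{2q,\ N(p)+1\}.$$
Moreover, $\tau(\Delta_q)=2q$.

Thus the fair coin is exceptional because its denominator is small. With three colours, the threshold is $4$ for $(\frac13,\frac13,\frac13)$, is $5$ for permutations of $(\frac12,\frac14,\frac14)$, and is $6$ for every other law.

**Theorem 2.** Let $q\ge2$ and $p\in\Delta_q$.

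**(a)** We have $\tau_{\rm ex}(\Delta_q)=q(q+1)$. On exchangeable signed measures, the common kernel of all $q$-colour maps has dimension $\#\{\lambda\vdash n:\lambda_{q+1}\ge q\}$.

**(b)** If the distinct entries of $p$ have multiplicities $m_1\ge m_2\ge\cdots$, then
$$\tau_{\rm ex}(p)\ge1+\sum_i i\,m_i .$$
For every multiplicity pattern, equality holds for some $p$.

**(c)** If the $2^q$ subset sums of $p$ are distinct, then
$$q(q+1)-5\le\tau_{\rm ex}(p)\le q(q+1).$$
If also $q\ge9$, then $\tau_{\rm ex}(p)=q(q+1)$.

The hypothesis in (c) excludes only finitely many hyperplanes. It holds, for example, when $p_j$ is proportional to $2^j$.

For two colours, identify a law with its bias $p\in(0,1)$.

**Theorem 3.** Let $\emptyset\ne\mathcal P\subseteq(0,1)$ and $U=\{p(1-p):p\in\mathcal P\}$. Put $r_0=1$ and, for $m\ge1$,
$$r_m=\begin{cases}\min\{\lfloor m/2\rfloor,\ |U|\},&m\text{ even},\\ \min\{\lfloor m/2\rfloor,\ |U\setminus\{1/4\}|\},&m\text{ odd}.\end{cases}$$
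The map $(\Phi_p)_{p\in\mathcal P}$ has rank $\sum_{m=0}^n\binom nm r_m$ on signed measures, and rank $\sum_{m=0}^n r_m$ on exchangeable signed measures. For $\mathcal P=(0,1)$ these ranks are
$$1+(n-1)2^{n-2}\qquad\text{and}\qquad1+\lfloor n^2/4\rfloor.$$

Theorem 3 implies all six parts of [ST, Theorem 2.1]. The rank formulas of [FS] are its case $|\mathcal P|=1$.

The main work is in Theorem 1 and Theorem 2(b),(c). Theorem 2(a) reduces to classical facts about symmetric functions. We do not determine $\tau_{\rm ex}(p)$ for every individual $p$.

## 2. Polynomial formulation

Extend $\Phi_p$ linearly. It preserves total mass, so a nonzero kernel element is a multiple of a difference of two probability measures. Hence injectivity on laws is equivalent to triviality of the kernel. The same holds for families of colour laws and for exchangeable measures.

**General measures.** Let $V$ be a finite set. Introduce a variable $Z_B$ for each nonempty $B\subseteq V$. For a partition $\pi$ of $V$, put $Z_\pi=\prod_{B\in\pi}Z_B$. Identify signed measures on partitions of $V$ with the span $\mathcal M_V$ of the $Z_\pi$.

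For $v\in\mathbb R^V$, write $v^B=\prod_{i\in B}v_i$ and $[v]=(v^B)_{B\neq\emptyset}$. Given $a\in(\mathbb R\setminus\{0\})^q$, call a nonzero $F\in\mathcal M_V$ an *$a$-relation on $|V|$ points* if
$$F\Big(\sum_{j=1}^q a_j[v_j]\Big)=0\qquad\text{for all }v_1,\dots,v_q\in\mathbb R^V. \tag{1}$$
For $a=p$, this substitution sends $Z_\pi$ to $\mathbb E\prod_i v_{X_i,i}$, where $X$ is the random colouring of $\pi$. This is the generating polynomial of $X$. So the $p$-relations are exactly the nonzero elements of $\ker\Phi_p$.

**Exchangeable measures.** Give the variable $P_k$ weight $k$, and write $P_\lambda=\prod_iP_{\lambda_i}$. Encode an exchangeable signed measure by $F=\sum_{\lambda\vdash n}f_\lambda P_\lambda$, where $f_\lambda$ is its total mass on partitions with block sizes $\lambda$.

Its image under $\Phi_p$ is exchangeable, so it is determined by the distribution of the colour counts. Therefore $F$ is in the kernel exactly when it vanishes identically under the substitution
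$$P_k=\sum_{j=1}^q p_jx_j^k\qquad(k\ge1). \tag{2}$$

Multiplying by $Z_{\{n+1\}}$, respectively $P_1$, shows that non-injectivity persists as $n$ increases.

If $N=N(p)$ is finite, then under (2) the $NP_k$ are the power sums of a list of $N$ variables. The elementary symmetric function of degree $N+1$ vanishes on this list. Expressing it in power sums gives
$$\tau(p)\le\tau_{\rm ex}(p)\le N(p)+1. \tag{3}$$

## 3. Proof of Theorem 1

The polynomial
$$\det\big(Z_{\{i,q+l\}}-Z_{\{i\}}Z_{\{q+l\}}\big)_{1\le i,l\le q}$$
is a nonzero element of $\mathcal M_{[2q]}$. For $p\in\Delta_q$, the substitution in (1) turns the matrix into a cross-covariance matrix of functions on a $q$-point probability space. Its rank is at most $q-1$. Thus $\tau(p)\le\tau(\Delta_q)\le2q$. (For a relation of degree $2q$ in the equal-weight case, compare [DP].)

For the lower bound we need to allow negative weights. If $a$ is a nonzero multiple of a vector of positive integers with greatest common divisor $1$, call that vector its *primitive form*, and let $N(a)$ be the sum of its entries. Otherwise put $N(a)=\infty$. This agrees with the earlier definition on $\Delta_q$.

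**Proposition 4.** Let $q\ge1$ and $a\in(\mathbb R\setminus\{0\})^q$. If there is an $a$-relation on $n\le2q-1$ points, then $N(a)\le n-1$.

*Proof.* We use induction on $n$, for all $q$ and $a$ simultaneously. Let $F$ be the relation.

First, $n>q$. Otherwise, take a partition $\pi$ in the support of $F$ with the most blocks, and give its blocks distinct colours. The corresponding monomial in the $v_{j,i}$ occurs only in terms $Z_\sigma$ with $\sigma$ refining $\pi$, so it cannot cancel in (1).

This settles the case where all entries of $a$ are equal, since then $N(a)=q$. Assume from now on that they are not all equal.

Write
$$F=\sum_{B\subseteq[n-1]}F_B\,Z_{B\cup\{n\}},\qquad G(Z,v)=\sum_{B\subseteq[n-1]}F_B(Z)\,v^B,$$
where $F_B\in\mathcal M_{[n-1]\setminus B}$. Then $G\ne0$. Taking the coefficient of $v_{j,n}$ in (1) gives
$$G\Big(\sum_l a_l[v_l],\,v_j\Big)=0\qquad\text{for every }j\in[q]. \tag{4}$$
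For each $j$, expand
$$G(Z+a_j[v],v)=\sum_{B\subseteq[n-1]}H_{j,B}(Z)\,v^B,\qquad H_{j,B}\in\mathcal M_{[n-1]\setminus B}.$$
Let $a^{(j)}$ be $a$ with entry $j$ deleted. By (4), each $H_{j,B}$ is either zero or an $a^{(j)}$-relation.

**Case 1: for every $j$, some $H_{j,B}$ with $B\ne\emptyset$ is nonzero.**

Each $a^{(j)}$ then has a relation on at most $n-2\le2(q-1)-1$ points. By induction,
$$N(a^{(j)})\le n-3\le2(q-1)-2.$$
So the primitive form of every $a^{(j)}$ has at least two entries equal to $1$. In particular $q\ge3$. Any two entries of $a$ occur together in some $a^{(j)}$, so all entries have the same sign, which we take to be positive.

Deleting a largest entry shows that the smallest entry $g$ occurs at least twice. Now choose $j$ with $a_j=g$. The smallest entry of $a^{(j)}$ is still $g$, so its primitive form is $a^{(j)}/g$. Hence $N(a)=N(a^{(j)})+1\le n-2$.

**Case 2: for some $j$, we have $H_{j,B}=0$ for all $B\ne\emptyset$.**

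Put $H=H_{j,\emptyset}$. Then $G(Z,v)=H(Z-a_j[v])$, so $H\ne0$. By (4), for every $l$ with $a_l\ne a_j$, the polynomial $H$ is a relation on $n-1$ points for the vector
$$b^l=(a_1,\dots,a_{l-1},\,a_l-a_j,\,a_{l+1},\dots,a_q).$$
This vector has $q$ nonzero entries. By induction,
$$N(b^l)\le n-2\le2q-3\qquad\text{whenever }a_l\ne a_j. \tag{5}$$

Fix one such $l$, and rescale $a$ so that $b^l$ is in primitive form. This does not change any value of $N$. Then $a$ is a positive integer vector with sum $N(b^l)+a_j$.

By (5), at least three entries of $b^l$ equal $1$. So $a_{l'}=1$ for some $l'\ne l$. If $a_j\ge2$, then $b^{l'}$ has both a negative and a positive entry, contradicting (5). Hence $a_j=1$ and $N(a)\le n-1$. ∎

Proposition 4, the determinant and (3) give the formula for $\tau(p)$. Choosing $p$ with $N(p)=\infty$ gives $\tau(\Delta_q)\ge2q$. This proves Theorem 1.

## 4. Proof of Theorem 2(a)

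For $r\ge1$, let $F^{[r]}(x_1,\dots,x_r;y_1,\dots,y_{r-1})$ be the image of $F$ under the substitution
$$1+\sum_{k\ge1}P_kz^k=\frac{\prod_{j=1}^{r-1}(1-y_jz)}{\prod_{i=1}^r(1-x_iz)}.$$
Write $c(I)=\sum_{i\in I}c_i$, and define
$$e_k=\sum_{|I|=k}x^I,\qquad E_k=\sum_{|I|=k}c(I)\,x^I. \tag{6}$$
If $c_1+\dots+c_r=1$, then
$$\sum_{i=1}^r\frac{c_i}{1-x_iz}=\frac{\sum_{k=0}^{r-1}(-1)^k(e_k-E_k)z^k}{\prod_i(1-x_iz)}.$$
So evaluating $F$ at $P_k=\sum_ic_ix_i^k$ is the same as evaluating $F^{[r]}$ at
$$e_k(y)=e_k-E_k\qquad(1\le k\le r-1). \tag{7}$$
For distinct $x_i$, the functions $(1-x_iz)^{-1}$ are linearly independent. Hence (7) is an affine bijection from the hyperplane $\sum c_i=1$ onto $\mathbb R^{r-1}$. It follows that $F$ lies in every $q$-colour kernel exactly when $F^{[q]}=0$.

**Lemma 5.** Let $F\ne0$ have weight $n$. There is a least $r$ with $F^{[r]}\ne0$. For this $r$, the polynomial $F^{[r]}$ is divisible by $R=\prod_{i,j}(x_i-y_j)$. In particular, $n\ge r(r-1)$.

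*Proof.* For $r>n$, setting $x=0$ sends $P_1,\dots,P_n$ to algebraically independent polynomials. So $F^{[r]}\ne0$. Now take $r$ least, and assume $r\ge2$, since $R=1$ otherwise. Setting $x_i=y_j$ turns $F^{[r]}$ into $F^{[r-1]}=0$. ∎

Thus $F^{[q]}=0$ forces $n\ge q(q+1)$. Conversely, the Hankel determinant $\det(P_{i+j})_{0\le i,j\le q}$, with $P_0=1$, is a nonzero polynomial of weight $q(q+1)$. It vanishes under (2), because the matrix becomes a sum of $q$ matrices of rank one. This proves $\tau_{\rm ex}(\Delta_q)=q(q+1)$.

For the dimension we use the hook Schur theorem of Berele and Regev [BR]. It says that the homomorphism on symmetric functions given by
$$\sum_kh_kz^k\longmapsto\prod_{j\le l}(1-y_jz)\Big/\prod_{i\le m}(1-x_iz)$$
has kernel spanned by the Schur functions $s_\lambda$ with $\lambda_{m+1}>l$. Identify $P_k$ with $h_k$ and take $(m,l)=(q,q-1)$. The common kernel then has the basis
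$$\big\{\det(P_{\lambda_i-i+j})_{i,j}:\ \lambda\vdash n,\ \lambda_{q+1}\ge q\big\},$$
where $P_0=1$ and $P_k=0$ for $k<0$. ∎

## 5. Proof of Theorem 2(b)

For a positive vector $a$ with multiplicities $m_1\ge m_2\ge\cdots$, put $L(a)=\sum_i im_i$. We prove that no nonzero $F$ of weight at most $L(a)$ vanishes under $P_k=\sum_ja_jx_j^k$. We use induction on the length of $a$. For the empty vector, $L=0$ and the claim is trivial.

Suppose that $F$ is a counterexample. After multiplying by a power of $P_1$, we may assume its weight is $n=L(a)$. Let $k$ be the number of values of maximal multiplicity in $a$. Deleting one entry with any of these values lowers $L$ by exactly $k$. Expand
$$F(P_1+cx,P_2+cx^2,\dots)=\sum_wF_w(c;P)\,x^w.$$

Fix $w\ge k$. If $c$ is one of those $k$ values, then $F_w(c;\cdot)$ has weight $n-w\le L(a)-k$ and vanishes for the vector with one entry $c$ deleted. By induction it is zero. Also $F_w(0;\cdot)=0$. So $F_w$ is divisible by a polynomial of degree $k+1$ in $c$.

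Let $F^\circ$ be the part of $F$ of highest ordinary degree $\ell$, where each $P_j$ has degree one. The part of $F_w$ of total degree $\ell$ in $(c,P)$ comes from $F^\circ$, and it is divisible by $c^{k+1}$. Taylor's formula gives
$$\sum_{j_1+\dots+j_i=w}\frac{\partial^iF^\circ}{\partial P_{j_1}\cdots\partial P_{j_i}}=0\qquad(1\le i\le k,\ w\ge k). \tag{8}$$

We now use a balanced-monomial argument of the kind familiar from Feigin–Stoyanovsky bases [FSt]. Choose a monomial $P_\lambda$ of $F^\circ$ that maximizes $\sum_i\lambda_i^2$. We claim that, for every $j$, the parts of $\lambda$ lying in $\{j,j+1\}$ have sum at most $k-1$.

Otherwise, we can choose $i\le k$ of these parts with sum $w\ge k$. Call this multiset $\beta$. The coefficient of $P_{\lambda\setminus\beta}$ in (8) is a linear combination, with positive multipliers, of the coefficients of $P_{(\lambda\setminus\beta)\cup\gamma}$ in $F^\circ$. Here $\gamma$ ranges over partitions of $w$ into $i$ parts. Among these, $\beta$ uniquely minimizes the sum of squares. By the choice of $\lambda$, exactly one term is nonzero, namely $\gamma=\beta$. This contradicts (8) and proves the claim.

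In particular, all parts of $\lambda$ are at most $k-1$. Grouping them by the pairs $\{1,2\},\{3,4\},\dots$ gives
$$n\le(k-1)\Big\lceil\frac{k-1}2\Big\rceil<\frac{k(k+1)}2\le L(a),$$
a contradiction.

For sharpness, take $p$ proportional to the vector with $m_i$ entries equal to $i$, for each $i$. Then $N(p)=\sum_i im_i$, and (3) gives equality. ∎

## 6. Proof of Theorem 2(c)

The upper bound follows from (a). For the lower bound, we divide a kernel element by the factor $R$ of Lemma 5 and bound the degree of the quotient.

### 6.1 Reduction

Let $\mathcal A_d\subseteq\mathbb R[c_1,\dots,c_d,x_1,\dots,x_d]$ be the algebra generated by $e_1,\dots,e_d,E_1,\dots,E_d$ from (6). Degrees refer to the $x$ variables unless stated otherwise. We use three properties of this algebra.

1. Its elements are invariant under permutations of the pairs $(c_i,x_i)$.
2. Its $2d$ generators are algebraically independent. Indeed, $E_k=\sum_ic_ix_i\,\partial e_k/\partial x_i$, so $c\mapsto(E_1,\dots,E_d)$ is invertible when the $x_i$ are distinct and nonzero.
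3. Splitting the variables into two groups gives $\mathcal A_d\subseteq\mathcal A_s\otimes\mathcal A_{d-s}$. This follows from
$$\prod_i\big(1+(1+\varepsilon c_i)x_iz\big)\equiv\sum_k(e_k+\varepsilon E_k)z^k\pmod{\varepsilon^2}.$$

Let $a\in\mathbb R^q$ have distinct subset sums, and let $1\le d<q$. Call a nonzero homogeneous $\psi\in\mathcal A_d$ *$a$-null* if it vanishes identically in $x$ whenever
$$(c_1,\dots,c_d)=(a(S_1),\dots,a(S_d))$$
for disjoint nonempty sets $S_i$ whose union is a proper subset of $[q]$. Let $t(q,d)$ be the least degree of an $a$-null element, minimized over all such $a$. By convention, put $t(d,d)=0$.

**Lemma 6.** Suppose $p\in\Delta_q$ has distinct subset sums and $n=\tau_{\rm ex}(p)<q(q+1)$. Then $n\ge d(d+1)+t(q,d)$ for some $1\le d<q$.

*Proof.* Take a nonzero kernel element $F$ of weight $n$, and let $r$ be as in Lemma 5. Then $r\le q$. Setting all variables in (2) equal shows that $F^{[1]}=0$, so $r\ge2$. Write
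$$F^{[r]}=R\,e_r(x)^u\,\phi,$$
where $\phi$ is a polynomial in the $e_k(x)$ and $e_k(y)$ that is not divisible by $e_r(x)$.

Let $S_1,\dots,S_r$ be a partition of $[q]$, and put $c_i=p(S_i)$. Identifying the variables in (2) within each $S_i$ shows that $F^{[r]}$ vanishes under (7). Under this substitution,
$$\prod_j(x_i-y_j)=c_i\prod_{l\ne i}(x_i-x_l),$$
so $R\ne0$ for distinct $x_i$. Hence $\phi$ vanishes under (7), identically in $x$.

Put $d=r-1$ and set $x_r=0$. We obtain
$$\psi=\phi(e_1,\dots,e_d,0;\ e_1-E_1,\dots,e_d-E_d)\in\mathcal A_d,$$
which is nonzero by property 2. It is $p$-null and has degree at most $n-d(d+1)$. ∎

Put $b(q,d)=q(q+1)-d(d+1)$. It remains to prove
$$t(q,d)\ge b(q,d)-5\ \text{ for all }q,\qquad t(q,d)\ge b(q,d)\ \text{ for }q\ge9. \tag{9}$$

### 6.2 A lemma in two variables

**Lemma 7.** Let $\chi\in\mathcal A_2$ be nonzero and homogeneous. Let $x_1^\alpha x_2^\beta$ be its monomial with the largest $x_1$-exponent, and put $\delta=\alpha-\beta$. For real $c$, let $k(c)$ be the $x_1$-degree of $\chi|_{c_1=c}$, with $\deg0=-\infty$.

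(i) We have $k(c)=\alpha$ for all but at most $\delta$ values of $c$.

(ii) If $C\subset\mathbb R$ has $q$ elements and $\delta<2q$, then
$$\max_{c\in C}k(c)\ge\beta+\min\{\delta/2,\ q-1\}.$$

*Proof.* Put $w=c_1+c_2$. Since $E_2=we_2$, we can write $\chi$ as a polynomial in $w,e_1,e_2,E_1$. At $x_2=0$, the quantities $w,e_1,E_1$ remain algebraically independent. So the lowest power of $e_2$ in this expression equals the lowest power of $x_2$ in $\chi$, which is $\beta$. Thus
$$\chi=e_2^\beta\sum_{i+2j\le\delta}g_{ij}(w)\,E_1^i\,e_2^j\,e_1^{\delta-i-2j}. \tag{10}$$
The coefficient of $x_1^\alpha x_2^\beta$ is the nonzero polynomial $\sum_{i\le\delta}g_{i0}(w)c_1^i$. This proves (i).

For (ii), suppose that $h\ge1$ is an integer with $k(c)\le\alpha-h$ for all $c\in C$. It suffices to show that
$$h\le\max\{\delta/2,\ \delta-q+1\}. \tag{11}$$
In $\chi/e_2^\beta$, substitute $c_1=c$, $c_2=w-c$, $x_1=1$ and $x_2=y/w$. Then
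$$e_1=1+y/w,\qquad e_2=y/w,\qquad E_1=c+y-cy/w.$$
By (10), the coefficient of the highest power of $w$ is a nonzero polynomial
$$\Gamma(c,y)=\sum_{i+2j\le\delta}\gamma_{ij}(c+y)^iy^j.$$
For $c_1\in C$, the form $\chi/e_2^\beta$ is divisible by $x_2^h$. Hence $\Gamma(c,y)$ is divisible by $y^h$ for each $c\in C$.

Let $m$ be the total degree of $\Gamma$, and put $s=\min\{m,\delta-m\}$. Evaluating the top homogeneous part of $\Gamma$ at $c=1$ gives
$$f(y)=\sum_{j=0}^s\gamma_{m-j,j}(1+y)^{m-j}y^j\ne0.$$
This polynomial has a root of multiplicity at least $m-s$ at $-1$. By Descartes' rule of signs, it has at least $m-s+1$ nonzero coefficients. So at most $s$ of the coefficients of $1,y,\dots,y^m$ vanish.

On the other hand, let $0\le l\le m$ and $m-q<l<h$. The coefficient of $y^l$ in $\Gamma$ has degree less than $q$ in $c$ and vanishes on $C$. It is therefore zero, and so is the coefficient of $y^l$ in $f$. Counting these $l$ gives
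$$\min\{m+1,\ q,\ h,\ h+q-m-1\}\le s.$$
Now $s\le m$ and $s\le\delta/2<q$. So either $h\le\delta/2$ or $h+q-m-1\le\delta-m$. This is (11). ∎

### 6.3 A recursion

A homogeneous element of $\mathcal A_1$ of degree $n$ is $x_1^ng(c_1)$ with $\deg g\le n$. Hence
$$t(q,1)\ge2^q-2. \tag{12}$$

**Lemma 8.** Let $2\le d<q$ and $\rho=d/(d-1)$. Put $D_0=0$. Put $D_1=2q$ if $d\ge3$, and $D_1=2q-1$ if $d=2$. For $j\ge2$, put $D_j=\sum_{i=1}^j\binom qi$. Then
$$t(q,d)\ge\min_{0\le j\le q-d}\big\{\rho\,t(q-j-1,d-1)+D_j\big\}. \tag{13}$$
In addition, $t(4,3)\ge7$.

*Proof.* Let $\psi$ be $a$-null of degree $n$. Among its monomials $x^\gamma$, first maximize $\gamma_1+\gamma_2$ and then maximize $\gamma_1$. Write the resulting first two exponents as $\alpha,\beta$, and put $\delta=\alpha-\beta$. By symmetry, $\delta\ge0$ and the remaining exponents of this monomial are at most $\beta$. Thus
$$n-\alpha\le(d-1)\beta. \tag{14}$$

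Take the part of $\psi$ of degree $\alpha+\beta$ in $(x_1,x_2)$. Specialize all $c_i,x_i$ with $i\ge3$ to real numbers, keeping the coefficient of $x_1^\alpha x_2^\beta$ nonzero. By property 3, this gives some $\chi\in\mathcal A_2$. Let $k(c)$ be as in Lemma 7.

Suppose $1\le|S|\le q-d$ and $k=k(a(S))\ge0$. The coefficient of $x_1^k$ in $\psi|_{c_1=a(S)}$ is a nonzero element of $\mathcal A_{d-1}$. It is null for the restriction of $a$ to $[q]\setminus S$. Hence
$$n-k(a(S))\ge t(q-|S|,d-1). \tag{15}$$

Let $j\in\{0,\dots,q-d\}$ be largest such that $k(a(S))<\alpha$ whenever $1\le|S|\le j$. The subset sums are distinct, so Lemma 7(i) gives $\delta\ge\sum_{i=1}^j\binom qi$.

We also have $n-\alpha\ge t(q-j-1,d-1)$. For $j<q-d$ this follows from (15) and the maximality of $j$. For $j=q-d$ the right side is zero. Using (14), we obtain
$$n=(n-\alpha)+\beta+\delta\ge\rho\,t(q-j-1,d-1)+\delta. \tag{16}$$
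This proves (13) unless $j=1$ and $q\le\delta<D_1$.

In that remaining case, apply Lemma 7(ii) with $C=\{a_1,\dots,a_q\}$. For some $i$,
$$d\,k(a_i)\ge d\beta+d\min\{\delta/2,q-1\}\ge d\beta+\delta\ge n.$$
The middle inequality uses $\delta\le2q-2$ when $d=2$, and it is strict when $d\ge3$. By (15), $n\ge\rho\,t(q-1,d-1)$, strictly if $d\ge3$. This is the term $j=0$, so (13) holds.

Now (12) and (13) give $t(3,2)\ge4$ and $t(4,3)\ge6$. Suppose that $(q,d,n)=(4,3,6)$ in the argument above. If $j=1$, then either $n\ge\delta\ge8$ or the strict inequality gives $n>6$. So $j=0$. Then (16) gives $\delta=0$, and (15) gives $\alpha=\beta\le2$.

In every monomial of $\psi$, any two exponents therefore sum to at most $4$. Hence
$$\psi=g(c_1,c_2,c_3)(x_1x_2x_3)^2.$$
By (10), $g$ depends on $c_1,c_2$ only through their sum. By symmetry, it is a polynomial in $c_1+c_2+c_3$. Its degree is at most $2$, because in $\mathcal A_d$ the exponent of $c_1$ in a monomial never exceeds that of $x_1$. But it vanishes at the four distinct sums of three entries of $a$, a contradiction. ∎

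### 6.4 Solving the recursion

Applying (12) and Lemma 8, and rounding up to integers, gives the following lower bounds for $t(q,d)$. Where an entry is smaller than $b(q,d)$, the latter is shown in parentheses.

| $q$ | $d=1$ | $2$ | $3$ | $4$ | $5$ | $6$ | $7$ |
|---|---|---|---|---|---|---|---|
| 2 | 2 (4) | | | | | | |
| 3 | 6 (10) | 4 (6) | | | | | |
| 4 | 14 (18) | 10 (14) | 7 (8) | | | | |
| 5 | 30 | 19 (24) | 15 (18) | 10 | | | |
| 6 | 62 | 33 (36) | 27 (30) | 20 (22) | 12 | | |
| 7 | 126 | 56 | 43 (44) | 34 (36) | 25 (26) | 14 | |
| 8 | 254 | 96 | 65 | 52 | 41 (42) | 30 | 16 |

This proves (9) for $q\le8$.

For $1\le d\le q$ we have $b(q,d)=(q-d)(q+d+1)\ge2d(q-d)$. Therefore
$$\tfrac{d+1}d\,b(q,d)\ge b(q,d)+2(q-d)=b(q+1,d+1). \tag{17}$$
So the inequality
$$\tfrac{d+1}d\,t(q,d)\ge b(q+1,d+1) \tag{18}$$
holds whenever $t(q,d)\ge b(q,d)$. It also holds for the four exceptional entries in rows $7$ and $8$:
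$$\tfrac43\cdot43\ge52,\qquad\tfrac54\cdot34\ge42,\qquad\tfrac65\cdot25\ge30,\qquad\tfrac65\cdot41\ge48.$$

Let $q\ge9$, and assume (9) for all smaller values. Then (18) holds in rows $7,\dots,q-1$. For $d=1$, (12) gives $t(q,1)\ge b(q,1)$. For $d\ge2$, we check that every term in (13) is at least $b(q,d)$.

- **$j=0$.** This is (18) in row $q-1$.
- **$j=1$.** For $d\ge3$, (18) in row $q-2$ bounds the term below by $b(q-1,d)+2q=b(q,d)$. For $d=2$, the term is at least $2^{q-1}-4\ge q(q+1)$.
- **$j=2$.** By (9), (17) and $\rho\le2$, the term is at least $b(q-2,d)-10+q(q+1)/2$. This suffices, because $b(q,d)-b(q-2,d)=4q-2$ and $q(q+1)/2\ge4q+8$ for $q\ge9$.
- **$j\ge3$.** Here $D_j\ge(q^3+5q)/6\ge q(q+1)$.

This proves (9). Together with Lemma 6, it proves Theorem 2(c). ∎

## 7. Proof of Theorem 3

We use cumulants, a variant of the centred-moment transformation in [FS]. Put
$$K_B=\sum_{\sigma\text{ a partition of }B}(-1)^{|\sigma|-1}(|\sigma|-1)!\,Z_\sigma,\qquad K_\pi=\prod_{B\in\pi}K_B.$$
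Each $K_\pi$ equals $Z_\pi$ plus terms indexed by strict refinements of $\pi$. So the $K_\pi$ form a basis of $\mathcal M_{[n]}$. This change of basis commutes with permutations of $[n]$.

Substitute $Z=p[v_1]+(1-p)[v_2]$, and use the independent coordinates $\xi=pv_1+(1-p)v_2$ and $\eta=v_1-v_2$. Then
$$K_{\{i\}}=\xi_i,\qquad K_B=\kappa_{|B|}(p)\,\eta^B\quad(|B|\ge2),$$
where $\kappa_j(p)$ is the $j$th cumulant of a Bernoulli$(p)$ variable.

Let $T(\pi)$ be the union of the nonsingleton blocks of $\pi$. The monomials $\eta^T\xi^{[n]\setminus T}$ are linearly independent. So $\sum_\pi f_\pi K_\pi$ is in the joint kernel exactly when
$$\sum_{\pi:\,T(\pi)=T}f_\pi\prod_{B\in\pi,\ |B|\ge2}\kappa_{|B|}(p)=0\qquad(T\subseteq[n],\ p\in\mathcal P). \tag{19}$$
The equations for different $T$ involve disjoint sets of unknowns. We show that those for a set of size $m$ have rank $r_m$. This is clear for $m=0,1$, so let $m\ge2$.

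For $j\ge2$, the polynomial $\kappa_j$ has degree at most $j$ and satisfies
$$\kappa_j(p)=p+O(p^2),\qquad\kappa_j(1-p)=(-1)^j\kappa_j(p).$$
A product in (19) with $l$ factors therefore has degree at most $m$, has parity $(-1)^m$ under $p\mapsto1-p$, and vanishes to order exactly $l$ at $0$. Put $u=p(1-p)$, and let $\epsilon\in\{0,1\}$ be the residue of $m$ modulo $2$. Then the product lies in
$$W_m=(1-2p)^\epsilon\operatorname{span}\{u,u^2,\dots,u^{\lfloor m/2\rfloor}\}.$$
Every $l\in\{1,\dots,\lfloor m/2\rfloor\}$ occurs, and products with different $l$ are linearly independent. So the products span $W_m$. By polynomial interpolation, the restriction of $W_m$ to $\mathcal P$ has dimension $r_m$. Summing over $T$ gives the first rank formula.

In the exchangeable case, $f_\pi$ depends only on the block sizes of $\pi$. There is then one system for each $m\in\{0,\dots,n\}$. It involves the same products, up to positive multiples, so it again has rank $r_m$. This gives the second formula.

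For $\mathcal P=(0,1)$, we have $r_m=\lfloor m/2\rfloor$ for all $m\ge1$. The two sums are then $1+(n-1)2^{n-2}$ and $1+\lfloor n^2/4\rfloor$. ∎
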